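# The Cochran–Tanner theorem from first homology and one map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cochran and Tanner determined the rational cohomology ring of a 3-manifold that has no 2-torsion in its first homology and is homology cobordant to a Seifert fibered space. We prove their theorem in about a page, starting from the definition of a Seifert fibration. If the fiber is torsion in homology, every rational degree-one class comes from the base surface $B$, so triple products vanish. Otherwise there is a map of nonzero degree to $B\times S^1$, and counting Betti numbers shows that it induces the required ring isomorphism.

## 1. The theorem and its earlier proofs

Homology has integer coefficients unless others are shown, and $b_1$ is the first Betti number. Closed oriented 3-manifolds $M$ and $N$ are *homology cobordant* if $M\sqcup -N$ bounds a compact oriented 4-manifold $W$ such that both inclusions into $W$ induce isomorphisms on homology. The manifold $W$ may be topological or smooth.

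**Theorem 1** (Cochran–Tanner [CT, Theorem 1.1]). *Let $M$ be a closed connected oriented 3-manifold such that $H_1(M)$ has no 2-torsion, and put $b=b_1(M)$. Suppose that $M$ is homology cobordant to a Seifert fibered manifold. Then the graded ring $H^*(M;\mathbb Q)$ is isomorphic to*

- *$H^*(S^1\times\Sigma;\mathbb Q)$ if $b$ is odd, where $\Sigma$ is the closed orientable surface of genus $(b-1)/2$;*
- *$H^*(\#_b(S^1\times S^2);\mathbb Q)$ if $b$ is even, where the empty connected sum is $S^3$.*

### Earlier proofs

1. **Intersecting surfaces.** Cochran and Tanner prove two lemmas from presentations of the fundamental group. They then construct a basis of second homology from vertical tori and a horizontal surface, and compute all the intersections. Doig and Horn [DH] extend this method to graph manifolds.

2. **Finite covers.** The shortest proof I know is Hillman's ([H1, Lemma 8], also [H2, Lemma 6.4]). He passes to a finite regular cover that is a circle bundle, and recovers the ring from the action of the deck group. When the base is orientable and the Euler number is zero, he uses a product structure on the cover. His result also covers nonorientable bases.

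   That proof takes only a paragraph, but it quotes the existence of the cover. This rests on the theorem that every good closed 2-orbifold is finitely covered by a surface, with separate treatment of bad orbifolds (see [Sc, §§2–3]). The product structure uses the behavior of the Euler number under covers. To reach Theorem 1 one must still add an argument about 2-torsion.

3. **Rational models.** For an orientable base, one can use the rational Gysin sequence of the orbifold circle bundle, or the corresponding minimal model (see Suciu and Wang [SW, §10]). This requires extending the cohomology theory of circle bundles across the exceptional fibers.

### What is new

The contribution is a simpler proof. It uses no finite covers, orbifolds, Euler number, Gysin sequence or embedded surfaces, and it makes no intersection calculations. Its tools are van Kampen's theorem, the homotopy sequence of a circle bundle, mapping degree and Poincaré duality. There are two simplifications.

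- In the odd case, the ring isomorphism is induced by a map to $B\times S^1$. It therefore preserves products automatically, and only a degree and a Betti number need checking.
- One exact sequence in integral first homology gives that Betti number, the even case, and the role of 2-torsion.

The exact sequence is classical. It can be read from Seifert's presentations [Se], and its rational form for orientable bases is essentially [CT, Lemma 3.2]. We prove it directly. The division into cases by the order of the fiber follows [CT], and the passage from triple to double products is standard (compare [H1, Lemma 2]). I know of no earlier proof of Theorem 1 by the route taken here.

Section 2 is the entire proof. Section 3 is a supplement, which proves the companion theorem of [CT] on cup products modulo an odd prime.

## 2. The proof

Let $N$ be a closed connected oriented Seifert fibered 3-manifold. Thus there is a projection $p\colon N\to B$ onto a closed connected surface, and there are disjoint closed discs $D_1,\dots,D_k\subset B$, with $k\ge1$, such that:

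- over $B_0=B\setminus\bigcup\operatorname{int}D_i$, the map $p$ is a circle bundle $N_0\to B_0$;
- each $V_i=p^{-1}(D_i)$ is a solid torus, in which a boundary fiber is homologous to $\alpha_i$ times the core, with $\alpha_i\ne0$.

Since $B_0$ is connected, the fibers over it all represent the same class $h\in H_1(N)$ up to sign. Let $c_i\in H_1(N)$ be the class of the core of $V_i$, and let $K$ be the subgroup generated by the $c_i$. We have $\alpha_ic_i=\pm h$. So $K$ is finite if $h$ has finite order, and $K$ has rank one otherwise.

**Lemma 2.** *The following sequence is exact:*
$$0\longrightarrow K\longrightarrow H_1(N)\xrightarrow{\ p_*\ }H_1(B)\longrightarrow0.$$

*Proof.* We claim that the inclusions and $p$ induce isomorphisms
$$\frac{H_1(N)}{K}\ \xleftarrow{\ \cong\ }\ \frac{H_1(N_0)}{\operatorname{im}H_1(\partial N_0)}\ \xrightarrow{\ \cong\ }\ \frac{H_1(B_0)}{\operatorname{im}H_1(\partial B_0)}\ \xrightarrow{\ \cong\ }\ H_1(B).$$
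The first comes from van Kampen's theorem: attaching $V_i$ and then killing $\pi_1(V_i)$ has the same effect as killing $\pi_1(\partial V_i)$. The third is the same statement with $D_i$ in place of $V_i$.

For the second, the homotopy sequence of the circle bundle, abelianized, shows that $H_1(N_0)\to H_1(B_0)$ is onto, with kernel generated by a fiber. That fiber can be taken in $\partial N_0$, and $H_1(\partial N_0)\to H_1(\partial B_0)$ is likewise onto. ∎

**Proposition 3.**

**(a)** *If $h$ has finite order, then $H^*(N;\mathbb Q)\cong H^*(\#_{b_1(N)}(S^1\times S^2);\mathbb Q)$. If moreover $H_1(N)$ has no 2-torsion, then $b_1(N)$ is even.*

**(b)** *If $h$ has infinite order, then $B$ is orientable, and some map $N\to B\times S^1$ induces an isomorphism of rational cohomology rings. In particular $b_1(N)=2\operatorname{genus}(B)+1$.*

*Proof of (a).* Here $K$ is finite, so $p^*\colon H^1(B;\mathbb Q)\to H^1(N;\mathbb Q)$ is an isomorphism by Lemma 2. Since $H^3(B;\mathbb Q)=0$, we get $xyz=0$ for all $x,y,z\in H^1(N;\mathbb Q)$. By Poincaré duality, $xy=0$ for all such $x,y$.

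Choose a generator $w$ of $H^3(N;\mathbb Q)$, a basis $x_i$ of $H^1(N;\mathbb Q)$, and the dual basis $y_i$ of $H^2(N;\mathbb Q)$. The only nonzero products of two of these elements are $x_iy_i=y_ix_i=w$. This is the ring of $\#_{b_1(N)}(S^1\times S^2)$.

If $b_1(N)=b_1(B)$ is odd, then $B$ is nonorientable, so $H_1(B)$ has a subgroup of order 2. Its preimage in $H_1(N)$ is a finite group of order $2|K|$, so $H_1(N)$ has 2-torsion.

*Proof of (b).* Since $N$ is orientable, an orientation-reversing loop in $B_0$ would reverse the fiber and give $h=-h$. Hence $B$ is orientable.

Choose a homomorphism $H_1(N)\to\mathbb Z$ taking $h$ to some $d\neq0$, and a map $u\colon N\to S^1$ inducing it. Put
$$f=(p,u)\colon N\longrightarrow B\times S^1.$$
By excision, the degree of $f$ can be computed over $D\times S^1$, where $D$ is a closed disc in the interior of $B_0$. The preimage of this set is $p^{-1}(D)\cong D\times S^1$, on which $f(z,\theta)=(z,u(z,\theta))$. Regard $D$ as the unit disc. The homotopy $(z,u(tz,\theta))$ preserves $\partial D\times S^1$, and joins this map to the product of $\mathrm{id}_D$ with a circle map of degree $\pm d$. Thus $\deg f=\pm d\ne0$.

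It follows that $f^*$ is injective on rational cohomology. Indeed, given $x\ne0$, Poincaré duality provides $y$ with $\langle xy,[B\times S^1]\rangle=1$, and then $\langle f^*x\cdot f^*y,[N]\rangle=\deg f\neq0$.

Since $K$ has rank one, Lemma 2 gives
$$b_1(N)=b_1(B)+1=b_1(B\times S^1).$$
By Poincaré duality, the two 3-manifolds then have the same Betti numbers in every degree. So the injective ring homomorphism $f^*$ is an isomorphism. ∎

*Proof of Theorem 1.* Let $W$ be a homology cobordism from $M$ to a Seifert fibered manifold $N$. The inclusions give $H_1(M)\cong H_1(N)$ and ring isomorphisms
$$H^*(M;\mathbb Q)\cong H^*(W;\mathbb Q)\cong H^*(N;\mathbb Q).$$
So $N$ is connected, $b_1(N)=b$, and $H_1(N)$ has no 2-torsion. By Proposition 3, $b$ is even in case (a) and odd in case (b), and in each case the ring is the one asserted. ∎

## 3. Supplement: coefficients modulo an odd prime

Cochran and Tanner deduce their second theorem from the chain-level computation of Bryden and Zvengrowski [BZ]. The same division into cases gives a direct proof.

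**Theorem 4** ([CT, Theorem 1.3]). *Let $M$ be a rational homology 3-sphere that is homology cobordant to a Seifert fibered manifold. Let $F=\mathbb Z/\ell$, where $\ell$ is an odd prime. Then all products of two classes in $H^1(M;F)$ vanish.*

*Proof.* As before, we may replace $M$ by the Seifert fibered manifold $N$. Degree-one classes over $F$ have square zero. Hence their products vanish in any space whose $H^1(\,\cdot\,;F)$ has dimension at most one.

Suppose first that $h\neq0$ in $H_1(N;F)$. Lemma 2 gives $b_1(B)=0$, so $B$ is $S^2$ or $\mathbb{RP}^2$, and $H_1(B;F)=0$. Tensoring the sequence of Lemma 2 with $F$ shows that the $c_i$ span $H_1(N;F)$. Since $\alpha_ic_i=\pm h\ne0$, each $c_i$ is an $F$-multiple of $h$. Thus $H^1(N;F)$ has dimension one, and we are done.

Now suppose that $h=0$ in $H_1(N;F)$. Let $q\colon N\to Y$ collapse each fiber over $B_0$ to a point, and put $L_i=q(V_i)$. A collar of $\partial V_i$ becomes a solid torus whose meridian is a fiber. So $L_i$ is a Dehn filling of $V_i$, with cyclic fundamental group $\mathbb Z/\alpha_i$. The space $Y$ is the union of $B_0$ and the disjoint spaces $L_i$, glued along the circles $\partial D_i$.

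Each of the maps $N_0\to B_0$, $V_i\to L_i$ and $\partial V_i\to\partial D_i$ induces on $\pi_1$ the quotient by the fiber. By van Kampen's theorem, $q_*$ identifies $H_1(Y)$ with $H_1(N)/\langle h\rangle$. Every class in $H^1(N;F)$ vanishes on $h$, and therefore comes from $Y$.

A triple product of classes in $H^1(Y;F)$ restricts to zero on each $L_i$, because $\dim H^1(L_i;F)\le1$. The restriction $H^3(Y;F)\to\bigoplus_iH^3(L_i;F)$ is injective, because
$$H^3\Big(Y,\bigsqcup_i L_i;F\Big)\cong H^3(B_0,\partial B_0;F)=0.$$
So triple products of degree-one classes vanish in $Y$, and hence in $N$. By Poincaré duality, double products vanish in $N$ as well. ∎

## References

[BZ] J. Bryden and P. Zvengrowski, *The cohomology ring of the orientable Seifert manifolds. II*, Topology Appl. 127 (2003), 213–257.

[CT] T. D. Cochran and D. Tanner, *Homology cobordism and Seifert fibered 3-manifolds*, Proc. Amer. Math. Soc. 142 (2014), 4015–4024; arXiv:1207.5042.

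[DH] M. I. Doig and P. D. Horn, *On the intersection ring of graph manifolds*, arXiv:1412.3990.

[H1] J. A. Hillman, *Complements of connected hypersurfaces in $S^4$*, arXiv:1502.04385.

[H2] J. A. Hillman, *Locally flat embeddings of 3-manifolds in $S^4$*, arXiv:2408.10535.

[Sc] P. Scott, *The geometries of 3-manifolds*, Bull. London Math. Soc. 15 (1983), 401–487.

[Se] H. Seifert, *Topologie dreidimensionaler gefaserter Räume*, Acta Math. 60 (1933), 147–238.

[SW] A. I. Suciu and H. Wang, *Formality properties of finitely generated groups and Lie algebras*, arXiv:1504.08294.

Where an arXiv number is given, theorem and section numbers refer to the arXiv version.
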